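\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\newcommand{\done}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent\emph{Proof}. }
\newcommand{\claim}[2]{\par\medskip\noindent\emph{Claim (#1). #2}\par\smallskip\noindent\emph{Proof.} }
\newcommand{\eoc}[1]{\par\noindent\emph{End of Claim (#1).}\par\medskip}
\newcommand{\case}[2]{\par\medskip\noindent\emph{Case (#1). #2}\par\smallskip\noindent}

\begin{document}

\title{An $\cO(n+m)$ algorithm for the weighted stable set problem in \{claw, net\}-free graphs and a linear-time reduction to matching for claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a maximum weight stable set of a \{claw, net\}-free graph with $n$ nodes and $m$ edges can be found in time $\cO(n+m)$, whatever its stability number $\alpha$. The previous bounds were $\cO(n\sqrt m)$ for $\alpha\ge4$ and $\cO(m\log n)$ for $\alpha\le3$. We then allow nets, and show that in every claw-free graph the problem reduces in time $\cO(n+m)$ to one weighted matching problem with $\cO(\min\{n,\alpha^2\})$ edges and matching number $\cO(\alpha)$. For claw-free graphs this replaces the bound $\cO(n^2\log n)$ by $\cO(n+m+\min\{\alpha n,\alpha^3\}\log\alpha)$ for real weights, by $\cO(m+n^{3/2}\log(nw_{\max}))$ for integer weights up to $w_{\max}$, and by $\cO(m+n^{3/2})$ for unit weights.
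\end{abstract}

\section{Introduction}

Given a graph $G(V,E)$ and weights $w:V\to\mathbb R$, the \emph{Maximum Weight Stable Set Problem (MWSSP)} is to find a set of mutually non-adjacent nodes of largest total weight. We write $\alpha_w(X)$ for the largest weight of a (possibly empty) stable subset of $X\subseteq V$, and $\alpha$ for the largest cardinality of a stable set of $G$. We put $n=|V|$ and $m=|E|$. Graphs are given by adjacency lists, and an arithmetic operation or comparison on weights takes unit time.

The open and closed neighborhoods of a node $v$ are $N(v)$ and $N[v]$, and $d(v)=|N(v)|$. Cliques need not be maximal and may be empty. Two disjoint sets are \emph{null} to each other if no edge joins them. A \emph{claw} $(v:x,y,z)$ consists of a node $v$ and three mutually non-adjacent neighbors of $v$. A \emph{net} $(x,y,z:x',y',z')$ is an induced subgraph whose edges are those of the triangle $xyz$ together with $xx',yy',zz'$. We speak of \emph{nodes} in $G$ and of \emph{vertices} in auxiliary graphs.

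For \{claw, net\}-free graphs, Pulleyblank and Shepherd \cite{PS} solved the MWSSP in time $\cO(n^4)$ by longest path computations, and Faenza, Oriolo and Stauffer \cite{FOS} obtained $\cO(nm)$. The best bounds we know of are due to Nobili and Sassano: $\cO(n\sqrt m)$ when $\alpha\ge4$ \cite{NSnet}, and $\cO(m\log n)$ for every claw-free graph with $\alpha\le3$ \cite{NSthree}. For general claw-free graphs, polynomiality goes back to Minty \cite{Minty}, with a correction by Nakamura and Tamura \cite{NT}. The algorithms of \cite{OPS,FOS} cut the graph into strips and replace each strip by a matching gadget. Along these lines Nobili and Sassano \cite{NSclaw} reached $\cO(n^2\log n)$. Their bound for the decomposition is $\cO(n^2)$, and the strips are handled by \cite{NSnet,NSthree}. A faster matching algorithm alone therefore does not make their method subquadratic, even for sparse unweighted graphs.

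In this paper we solve the MWSSP in all \{claw, net\}-free graphs in time $\cO(n+m)$ (Theorem~\ref{NetFree}). For an arbitrary claw-free graph, we show that all the work apart from one matching computation takes time $\cO(n+m)$, and that the matching instance has only $\cO(\min\{n,\alpha^2\})$ edges (Theorem~\ref{Reduction}). The bounds in the abstract follow (Corollary~\ref{Bounds}). The one for real weights is linear when $\alpha^3\log\alpha=\cO(n+m)$ and is $o(n^2\log n)$ when $\alpha=o(n)$. For real weights and $\alpha=\Theta(n)$ it equals the bound of \cite{NSclaw}, because of the matching computation.

We build on several earlier ideas. Wings, and the splitting of the neighborhood of a stable node that has three wings, come from Minty \cite{Minty}. Canonical stable sets and the free dissimilarity graph come from \cite{NSnet,NSclaw}, and the use of gadgets from \cite{OPS,FOS}. The main difference is that we do not look for strips, which are attached to the rest of the graph by two cliques. We use pieces attached by four cliques, which are easier to find, and prove that they too have gadgets. The proofs are self-contained except for the matching algorithms quoted in Section~\ref{Final}.

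From now on $G$ is claw-free. We start with two tools. The first is a summed form of the degree bound of Kloks, Kratsch and M\"uller \cite{KKM}.

\begin{Lemma}\label{Squares}
If $S$ is a stable set, then each node lies in at most two of the sets $N[s]$, $s\in S$, and $\sum_{s\in S}|N[s]|^2=\cO(n+m)$.
\end{Lemma}

\pf The first assertion is claw-freeness. The complement of $G[N(s)]$ is triangle-free, so by Mantel's theorem it has at most $d(s)^2/4$ edges. Hence $G[N[s]]$ has at least $d(s)^2/4$ edges. An edge lies in at most two of these subgraphs, so $\sum_{s\in S}d(s)^2\le8m$.
\done

The adjacency matrix of $G[X]$ can be built in time $\cO(|X|^2+\sum_{v\in X}d(v))$. In particular, the matrices of all the sets $N[s]$, $s\in S$, take linear time in total. The second tool replaces the binary search responsible for the logarithm in \cite{NSthree}.

\begin{Lemma}\label{Pairs}
Suppose we are given the adjacency matrix of $G[X]$ and a clique $K\subseteq X$. In total time $\cO(|X|^2)$ we can find, for every non-adjacent pair $x,y\in X\setminus K$, a heaviest node of $K$ adjacent to neither, or detect that there is none.
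\end{Lemma}

\pf Sort $K$ as $z_1,\dots,z_q$ by non-increasing weight. For $x\in X\setminus K$ let $a_x\in\{0,1\}^q$ be the incidence string of $N(x)\cap K$, and let $\bar a_x$ be its complement. Let $x,y$ be non-adjacent. The strings $a_x$ and $\bar a_y$ agree in position $j$ if and only if $z_j$ is adjacent to exactly one of $x,y$. So if they are equal, the required node does not exist. Otherwise let $j$ be the first position where they differ. If $z_j$ is adjacent to neither $x$ nor $y$, it is the required node. If it is adjacent to both, no such node $z$ exists, since $(z_j:x,y,z)$ would be a claw.

To find all first differences, start with all the strings in one class. For $j=1,\dots,q$, split each class according to position $j$ and record $j$ for each pair of strings just separated. A round costs $\cO(|X|)$ plus the number of pairs it separates, and no pair is separated twice.
\done

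\section{Light stable sets}

Let $S$ be a maximal stable set. A node outside $S$ has one or two neighbors in $S$, and is called \emph{free} or \emph{bound} accordingly. Let $F(s)$ be the set of free neighbors of $s\in S$. Claw-freeness gives:
\begin{equation}\label{Common}
\text{if $u$ is bound and $v\in N(u)\setminus S$, then $u,v$ have a common neighbor in $S$.}
\end{equation}
The first condition below defines the canonical stable sets of \cite{NSclaw}. The second goes in the direction opposite to \cite{NSnet}, where stable nodes with large neighborhoods are preferred.

\begin{Definition}
A maximal stable set $S$ is \emph{light} if, for each $s\in S$, \emph{(i)} $F(s)$ is a clique, and \emph{(ii)} $d(v)\ge d(s)$ for all $v\in F(s)$.
\end{Definition}

\begin{Theorem}\label{Light}
A light stable set can be found in time $\cO(n+m)$.
\end{Theorem}

\pf Build a maximal stable set $S_0$ greedily, scanning the nodes by non-decreasing degree. It satisfies (ii). Put $S=S_0$ and examine each $s\in S_0$ once. If the current set $F(s)$ is not a clique, choose non-adjacent $x,y\in F(s)$ minimizing $d(x)+d(y)$, and replace $s$ by $x$ and $y$ in $S$.

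Consider one replacement. Every other neighbor of $s$ is adjacent to $x$ or $y$, and $s$ becomes bound. So $S$ remains a maximal stable set and no new free node appears. In particular, the sets $F(t)$ of the other stable nodes can only shrink. A node $z$ of the new set $F(x)$ was in $F(s)$ and is not adjacent to $y$. Hence $d(z)\ge d(x)$ by the choice of the pair. Moreover $F(x)\subseteq N(s)\setminus N[y]$, which is a clique. The same holds for $F(y)$. Thus the final set is light.

We maintain $|N(v)\cap S|$ for every $v$. Examining $s$ then costs $\cO(|N[s]|^2+\sum_{v\in N[s]}d(v))$, and the total is linear by Lemma~\ref{Squares}.
\done

\section{Wings, junctions and blocks}

Components can be treated separately, so we assume that $G$ is connected and not complete. We fix a light stable set $S$. The \emph{free dissimilarity graph} $G_F$ consists of the free nodes and of the edges of $G$ joining two different classes $F(s)$, $F(t)$. Let $\cD$ be the family of components of $G_F$ that meet at least three classes. The next fact is contained in \cite[Theorem 2.1]{NSnet}; we include a short proof for our setting.

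\begin{Lemma}\label{Big}
Each $D\in\cD$ is a clique of $G$.
\end{Lemma}

\pf If $x,y,z$ is a path of $G_F$ through three different classes, then $xz\in E$; otherwise $y$ would be the center of a claw with $x$, $z$ and its neighbor in $S$. The component $D$ contains such a path, since otherwise its walks would alternate between two classes. So there is a maximal set $K\subseteq D$ that meets at least three classes and in which any two nodes of different classes are adjacent.

Suppose that $x\in D\setminus K$ is adjacent in $G_F$ to $y\in K$, and let $z\in K$ be outside the class of $x$. If $z$ is also outside the class of $y$, the path $x,y,z$ gives $xz\in E$. Otherwise take $y'\in K$ in a third class; then $xy'\in E$, and the path $x,y',z$ gives $xz\in E$. This contradicts maximality, so $K=D$. Nodes of the same class are adjacent because $S$ is light.
\done

For $s\in S$, let $Z_s$ consist of $s$ and the nodes of $F(s)$ that are isolated in $G_F$. For $z\in Z_s$ we have $N[z]\subseteq N[s]$ by \eqref{Common}, and hence $N[z]=N[s]$ since $S$ is light. Each node outside the sets $Z_s$ receives a \emph{label}, which is a pair of elements of $S\cup\cD$:
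\begin{itemize}
\item a bound node adjacent to $s,t\in S$ has label $\{s,t\}$;
\item a node in a component of $G_F$ meeting exactly two classes $F(s),F(t)$ has label $\{s,t\}$;
\item a node of $F(s)\cap D$, with $D\in\cD$, has label $\{s,D\}$.
\end{itemize}

\begin{Definition}
The \emph{skeleton} $H$ is the simple graph on $S\cup\cD$ whose edges are the labels that occur. The \emph{wing} $W(h,h')$ is the set of nodes with label $\{h,h'\}$. We put $N_s=N(s)\setminus Z_s$ for $s\in S$, and $N_D=D$ for $D\in\cD$.
\end{Definition}

Each node of $N_h$ has a label containing $h$. A wing $W(h,h')$ meets both $N_h$ and $N_{h'}$ and lies in their union. The set $W(h,h')\setminus N_{h'}$ is a clique: it is a subset of $F(h)$ if $h,h'\in S$, and is empty otherwise.

\begin{Lemma}\label{Adjacent}
If $u,v$ are adjacent and have different labels, then their labels share a vertex $h$, and $u,v\in N_h$.
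\end{Lemma}

\pf If $u,v$ have a common neighbor in $S$, take it as $h$. Otherwise, by \eqref{Common}, $uv$ is an edge of $G_F$. Since the labels differ, its component belongs to $\cD$, and we take that component as $h$.
\done

Let $s,t\in S$ and $v\in N_s\cap W(s,t)$. A \emph{mate} $v^*$ of $v$ (with respect to $s$) is the node $t$ if $v$ is bound, and any neighbor of $v$ in $G_F$ if $v$ is free. In the latter case $v^*\in F(t)\cap W(s,t)$. The mate is adjacent to $v$ and not to $s$. It has no neighbor in $N_s\setminus W(s,t)$, by the definition of the labels and Lemma~\ref{Adjacent}.

\begin{Definition}
A vertex $s\in S$ is \emph{enclosed} if, in $H$, it has exactly two neighbors $t,t'$ in $S$, it has at least one neighbor in $\cD$, and each of its neighbors in $\cD$ has neighborhood $\{s,t,t'\}$. The \emph{junctions} are the non-enclosed vertices of $S$ of degree at least three in $H$, and the vertices of $\cD$ with no enclosed neighbor.
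\end{Definition}

\begin{Lemma}\label{Local}
Let $s\in S$ and $v\in N_s$. Suppose that $u,u'\in N_s$ are non-adjacent neighbors of $v$, neither of which has the label of $v$. Then $u$ and $u'$ have different labels and $s$ is enclosed.
\end{Lemma}

\pf If the label of $v$ were contained in $S$, then $(v:u,u',v^*)$ would be a claw. So it is $\{s,D\}$ with $D\in\cD$. For each neighbor $t\ne s$ of $D$ in $H$ choose $x_t\in D\cap F(t)$. This node is adjacent to $v$, and hence to $u$ or $u'$. By Lemma~\ref{Adjacent}, whichever of $u,u'$ is adjacent to $x_t$ lies in $N_t$ and has label $\{s,t\}$. As there are at least two choices of $t$, we conclude:
\begin{quote}
$(*)$ the neighborhood of $D$ is a triple $\{s,t,t'\}$, and $u,u'$ are bound with labels $\{s,t\}$ and $\{s,t'\}$, respectively.
\end{quote}
Suppose that $s$ is not enclosed. Then some $e\in N_s$ has a label $\{s,h\}$ where $h$ is not $t$, not $t'$, and not a vertex of $\cD$ with neighborhood $\{s,t,t'\}$. By claw-freeness at $s$ and symmetry, we may assume $eu\in E$. Then $ev\in E$, as otherwise $(u:e,v,t)$ is a claw. Next $eu'\in E$, as otherwise $(v:e,u',x_t)$ is a claw by Lemma~\ref{Adjacent}. So $(*)$ applies with $e$ in place of $v$, contradicting the choice of $h$.
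\done

\begin{Lemma}\label{Split}
Let $s\in S$.
\begin{description}
\item[\emph{(i)}] If $s$ has degree at least two in $H$ and $W$ is a wing at $s$, then adjacency to any $e\in N_s\setminus W$ partitions $W\cap N_s$ into two cliques.
\item[\emph{(ii)}] If $s$ is a junction, then $N_s$ has a partition into cliques $A_s,\bar A_s$ such that two nodes of $N_s$ with different labels are adjacent if and only if they lie in the same part.
\end{description}
\end{Lemma}

\pf In (i), the neighbors of $e$ form a clique by Lemma~\ref{Local}, and the non-neighbors form a clique by claw-freeness at $s$.

For (ii), put $\epsilon(x,y)=0$ if $xy\in E$ and $\epsilon(x,y)=1$ otherwise, and compute modulo $2$. Three nodes of $N_s$ with distinct labels span at least one edge, and by Lemma~\ref{Local} they do not span exactly two. So they satisfy $\epsilon(x,y)=\epsilon(x,z)+\epsilon(z,y)$. Fix $a,b,c\in N_s$ with distinct labels. Define $\chi(x)=\epsilon(a,x)$ if $x$ does not have the label of $a$, and $\chi(x)=\epsilon(a,b)+\epsilon(b,x)$ if it does.

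Let $x,y$ have different labels. We check that $\epsilon(x,y)=\chi(x)+\chi(y)$. If neither has the label of $a$, use the identity with $z=a$. If $x$ has the label of $a$ and $y$ does not have that of $b$, use $z=b$. If $x,y$ have the labels of $a,b$, use $z=c$ and the two previous cases.

Let $A_s,\bar A_s$ be the level sets of $\chi$. Two nodes in the same part and the same wing have the same adjacency to any node of $N_s$ outside that wing, so they are adjacent by (i).
\done

The \emph{sides} at a junction $s\in S$ are the cliques $A_s\cup Z_s$ and $\bar A_s\cup Z_s$. If $Q$ is one of them, $\bar Q$ denotes the other. The only side at a junction $D\in\cD$ is $D$ itself. Every node lies in at most two sides.

\begin{Definition}
Call two edges of $H$ related if they share a vertex that is not a junction. A class of the transitive closure of this relation is a \emph{block}, and the junctions incident with it are its \emph{ends}. The nodes of a block are those of its wings and those of the sets $Z_s$ for its non-junction vertices $s\in S$. For a junction $s\in S$, the set $Z_s$ is called a \emph{star}.
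\end{Definition}

An edge joining two junctions is a block by itself. We identify a block with its set of nodes. Since $G$ is connected and not complete, $H$ has no isolated vertex, so blocks and stars partition $V$.

\begin{Theorem}\label{Blocks}
\begin{description}
\item[\emph{(i)}] An edge of $G$ that lies in no single block or star has both its nodes in one side. A side at $h$ meets only blocks with end $h$ and, if $h\in S$, the star $Z_h$.
\item[\emph{(ii)}] A block with an enclosed vertex has exactly three vertices in $S$. Any other block is a path of $H$ with no junction in its interior, or a cycle of $H$ with at most one junction, and all its non-junction vertices are in $S$.
\item[\emph{(iii)}] Every block has at most two ends.
\item[\emph{(iv)}] The skeleton, sides, blocks and stars can be found in time $\cO(n+m)$.
\end{description}
\end{Theorem}

\pf By Lemma~\ref{Adjacent}, an edge as in (i) joins $Z_h$ to $N_h$, or joins two nodes of $N_h$ with different labels, for some $h$. This $h$ is a junction, since otherwise both nodes would be in one block. So the edge lies in a side at $h$, by Lemma~\ref{Split}(ii) when $h\in S$. The rest of (i) is immediate.

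Let $s$ be enclosed, with neighbors $t,t'\in S$, and let $\Omega$ be its closed neighborhood in $H$. The vertices of $\Omega\cap\cD$ are not junctions and have all their neighbors in $\Omega$. The vertex $t$ is adjacent to $s$ and to all of $\Omega\cap\cD$. If $t$ is not a junction, it either has degree two or is enclosed with the same triple $\{s,t,t'\}$. In both cases all its neighbors are in $\Omega$, and the same holds for $t'$. Hence the block at $s$ has vertex set $\Omega$, and its ends are among $t,t'$.

A block with a non-junction vertex in $\cD$ also has an enclosed vertex. So in the remaining blocks every non-junction vertex is in $S$ and has degree at most two. This gives (ii) and (iii).

For (iv), find the components of $G_F$ and group the labels by radix sort. Enclosed vertices, junctions and blocks are found by scanning $H$. The sides are obtained from the function $\chi$ above and the adjacency matrices of the sets $N[s]$.
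\done

\section{The MWSSP on blocks and on \{claw, net\}-free graphs}

For a block $X$ let $c(X)=\sum_{s\in S}|X\cap N[s]|^2+\sum_{v\in X}d(v)$. By Lemma~\ref{Squares}, these numbers add up to $\cO(n+m)$.

As in \cite{PS} we use longest paths. As in \cite{NSnet}, and in the usual treatment of circular-arc graphs, we open a cycle by trying all choices at one place. To stay within linear time we open it at a smallest wing, and we make each trial linear in the number of nodes.

\begin{Theorem}\label{BlockAlg}
For every block $X$ and arbitrary real weights, a maximum weight stable subset of $X$ can be found in time $\cO(c(X))$.
\end{Theorem}

\pf By Theorem~\ref{Blocks}(ii), the following four cases are exhaustive. We repeatedly use the fact that a stable set has at most two nodes in any $N[s]$.

\case{a}{The block has an enclosed vertex, or is a triangle without junctions.}
Let $\Theta$ be the set of its three vertices in $S$. Each has degree at least two in $H$, and $|X|^2=\cO(c(X))$. The set $X$ is partitioned into three cliques $K_s=X\cap(F(s)\cup\{s\})$ and three sets $B_{st}=X\cap N(s)\cap N(t)$, where $s,t\in\Theta$ are distinct. Splitting each $B_{st}$ by Lemma~\ref{Split}(i), we get a partition of $X$ into at most nine cliques. By \eqref{Common}, $B_{st}$ is null to $K_r$ when $\Theta=\{s,t,r\}$.

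If a stable set has $a$ nodes in the sets $K_s$ and $b$ nodes in the sets $B_{st}$, then $a\le3$ and $a+2b\le6$. So it has at most four nodes, and if it has four then $(a,b)$ is $(3,1)$ or $(2,2)$. In either case it meets both $B_{st}$ and $K_r$ for some ordering $s,t,r$ of $\Theta$. This is clear for $(3,1)$. For $(2,2)$ it holds because a stable set meeting $K_s$ and $K_t$ cannot have two nodes in $B_{st}$.

Thus a stable set with more than two nodes is a non-adjacent pair completed either by a node from one of the nine cliques, or by one node from each of two cliques that are null to each other. Apply Lemma~\ref{Pairs} to the nine cliques. The best completions of each pair are then available in constant time, and we compare them with all stable sets of at most two nodes.

\case{b}{The block is a path $h_0,\dots,h_k$.}
Put $W_i=W(h_{i-1},h_i)$, $W_i^-=W_i\cap N_{h_{i-1}}$ and $W_i^+=W_i\cap N_{h_i}$. Partition $W_i$ into $B_i=W_i^-\cap W_i^+$ and the two cliques $L_i=W_i\setminus W_i^+$ and $R_i=W_i\setminus W_i^-$. By Lemma~\ref{Adjacent}, an edge between different wings of the block joins $W_i^+$ to $W_{i+1}^-$ for some $i$.

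The \emph{state} of a stable set $T$ in $Y\in\{W_i^-,W_i^+\}$ is the symbol $\mathbf 0$ if $T\cap Y=\emptyset$, the node $y$ if $T\cap Y=\{y\}$, and the symbol $\mathbf 2$ if $|T\cap Y|=2$. We build a layered digraph with one layer of states for each of $W_1^-,W_1^+,\dots,W_k^-,W_k^+$, and two kinds of arcs.
\begin{itemize}
\item A \emph{wing arc} goes from a state $p$ of $W_i^-$ to a state $q$ of $W_i^+$ if some stable subset of $W_i$ has these two states. Its length is the largest weight of such a subset.
\item A \emph{link arc} goes from a state $q$ of $W_i^+$ to a state $p$ of $W_{i+1}^-$ if one of them is $\mathbf 0$, or if they are non-adjacent nodes. The link arc $(\mathbf 0,\mathbf 0)$ has length $\alpha_w(Z_{h_i})$, and the others have length $0$.
\end{itemize}
Add a source joined to the first layer by arcs of length $0$, except that the arc to $\mathbf 0$ has length $\alpha_w(Z_{h_0})$ if $h_0$ is not a junction. Add a sink symmetrically.

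The states of a stable set $T\subseteq X$ form a source--sink path of length at least $w(T)$. Conversely, the union of the sets that attain the arc lengths along a source--sink path is stable, and its weight is the length of the path. So a longest path solves the problem.

A stable subset of $W_i$ with more than two nodes has exactly one node in each of $L_i,B_i,R_i$, and has states $(\mathbf 2,\mathbf 2)$. The heaviest one is found by Lemma~\ref{Pairs} with $K=R_i$, and the smaller subsets are enumerated. Hence the wing arcs of $W_i$ take time $\cO(|W_i|^2)$, and the link arcs at $h_i$ take time $\cO(|N[h_i]|^2)$. The digraph is acyclic, so the total time, including the adjacency matrices, is $\cO(c(X))$.

\case{c}{The block is a cycle $h_0,\dots,h_k=h_0$ and $h_0$ is a junction.}
The digraph of Case (b) solves the problem in $G[X]$ with the edges between $W_1$ and $W_k$ ignored. Each such edge lies in a side at $h_0$. For each side $Q$ at $h_0$, forbid one of the sets $Q\cap W_1$, $Q\cap W_k$ by giving its nodes weight $-1$. An optimal solution contains no forbidden node, so it is stable in $G$. Every stable set of $G[X]$ avoids the forbidden nodes for one of the at most four choices, so we return the best result.

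\case{d}{The block is a cycle $h_0,\dots,h_k=h_0$ without junctions, and $k\ge4$.}
Take indices modulo $k$ and number the wings so that $W_1$ is a smallest one. Build the digraph of Case (b) with no source or sink, and with link arcs at $h_0$ as well. We now need a longest cycle that goes around the layers once.

Apart from $\cO(\sum_i|W_i|)$ arcs, every arc joins non-adjacent nodes $x\in K$, $y\in Y$ in one of the following families. With each family we associate a set $U$.
\begin{itemize}
\item Wing arcs with $K=L_i$ and $Y=R_i$. Here $U=W_{i-1}\cup Z_{h_{i-1}}$.
\item Link arcs with $K$ one of two cliques partitioning $W_i^+$ (Lemma~\ref{Split}(i)) and $Y=W_{i+1}^-$. Here $U=W_{i-1}\cup Z_{h_{i-1}}\cup L_i$.
\end{itemize}
By Lemma~\ref{Adjacent} and $k\ge4$, the set $U$ is null to $Y$. If the cycle of a stable set $T$ uses the arc $(x,y)$, then $T\cap W_i=\{x,y\}$ for the first kind of family, and $T\cap N[h_i]=\{x,y\}$ for the second. In both cases,
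\begin{equation}\label{OnlyU}
\text{every node of $T\setminus\{x,y\}$ with a neighbor in $K$ lies in $U$.}
\end{equation}

Break ties between equal weights in favor of the node with larger index. For $x\in K$ let $d_U(x)=|N(x)\cap U|$. For $y\in Y$ let $\theta(y)$ be the maximum of $d_U$ on $K\cap N(y)$, or $-1$ if this set is empty. Let $K_y=\{x\in K\setminus N(y):d_U(x)\le\theta(y)\}$. If $K_y\ne\emptyset$, let $x_y$ be its heaviest node, and delete the arcs $(x,y)$ with $x\in K_y\setminus\{x_y\}$.

\claim{i}{The cycle of some optimal stable set uses no deleted arc.}
Choose an optimal $T$ with largest sum of indices, and suppose that its cycle uses a deleted arc $(x,y)$. Let $x'\in K\cap N(y)$ attain $\theta(y)$. If $z\in K_y$ and $u\in N(x')\cap U$, then $uz\in E$, since otherwise $(x':u,z,y)$ is a claw. As $d_U(z)\le d_U(x')$, it follows that $N(z)\cap U=N(x')\cap U$. In particular, $x$ and $x_y$ have the same neighbors in $U$. By \eqref{OnlyU} the set $(T\setminus\{x\})\cup\{x_y\}$ is stable, which contradicts the choice of $T$.
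\eoc{i}

Sort $K$ as $z_1,z_2,\dots$ by non-increasing $d_U$. Apart from $(x_y,y)$, the remaining arcs of the family entering $y$ come exactly from the nodes with $d_U>\theta(y)$. These nodes form a prefix $z_1,\dots,z_{j(y)}$. Replace all these prefix arcs by a new directed path $a_1\to a_2\to\cdots$, the arcs $z_j\to a_j$, and the arcs $a_{j(y)}\to y$ for $j(y)\ge1$. For a family of wing arcs, give $z_j\to a_j$ length $w(z_j)$ and $a_{j(y)}\to y$ length $w(y)$. All other new arcs have length $0$. This preserves the connections between consecutive layers and their lengths.

The new digraph is built in time $\cO(c(X))$ and has $\cO(\sum_i|W_i|)$ arcs. Cut it at the layer of $W_1^-$, and compute a longest path from each state of that layer to its own copy. This takes time $\cO(|W_1|\sum_i|W_i|)=\cO(\sum_i|W_i|^2)=\cO(c(X))$.
\done

\begin{Theorem}\label{NetFree}
A maximum weight stable set of a \{claw, net\}-free graph can be found in time $\cO(n+m)$.
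\end{Theorem}

\pf Three nodes of some $D\in\cD$ in different classes would form a net with their neighbors in $S$. So $\cD=\emptyset$.

Suppose that $x,y,z\in N_s$ have distinct labels, and take their mates with respect to $s$. The mates lie in sets $F(t)\cup\{t\}$ for three different nodes $t$. They are mutually non-adjacent, because two adjacent ones would be in the same component of $G_F$ and so have the same label. By claw-freeness and Lemma~\ref{Local}, the nodes $x,y,z$ span either three edges or one edge, say $xy$. In the first case $(x,y,z:x^*,y^*,z^*)$ is a net, and in the second $(x,y,s:x^*,y^*,z)$ is a net.

Hence there is no junction. The blocks therefore partition $V$ and are null to each other, and the result follows from Theorems~\ref{Light}, \ref{Blocks} and~\ref{BlockAlg}.
\done

\section{The structure of claw-free graphs at the junctions}

We would like the sides to become the vertices of a matching problem. Some sides are unsuitable for this, and we hide them inside larger pieces.

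A \emph{bundle} is the union of all blocks with a given set of ends. We write $[h,h']$ for the bundle with two distinct ends $h,h'$, and $\beta(Q)$ for the set of bundles that meet a side $Q$. Every bundle with end $h$ meets a side at $h$.

\begin{Definition}\label{Hub}
A set $\{s,t,r\}$ of three junctions is a \emph{special triangle} with \emph{base} $\{s,t\}\subseteq S$ if there are sides $Q_s$ at $s$ and $Q_t$ at $t$ such that
\[
\beta(Q_s)=\{[s,t],[s,r]\},\quad \beta(Q_t)=\{[s,t],[t,r]\},\quad [s,t]\in\beta(\bar Q_s)\cap\beta(\bar Q_t).
\]
All sides $Q_s,Q_t$ arising in this way are \emph{inner}. A side $Q$ at a junction in $S$ is also \emph{inner} if $\beta(Q)$ consists of a single bundle and that bundle meets $\bar Q$. All other sides are \emph{hubs}. The \emph{pieces} are obtained from the bundles and stars by repeatedly uniting two sets that meet the same inner side.
\end{Definition}

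The pieces partition $V$. By Theorem~\ref{Blocks}(i), every edge between different pieces lies in a hub. For maximal cliques, property (i) below is the weak normality of \cite{NSclaw}.

\begin{Lemma}\label{Normal}
\emph{(i)} If $v$ lies in a hub $Q$, then $N(v)\setminus Q$ is a clique. \emph{(ii)} If $v$ lies in two hubs $Q,Q'$, then $N[v]=Q\cup Q'$.
\end{Lemma}

\pf If $v$ is in a star, then $N[v]$ is the union of the two sides containing it, and both statements hold. So assume that $v$ has a label.

To prove (i), first let $Q=D\in\cD$ and $v\in F(s)$. By Lemma~\ref{Adjacent}, $N(v)\setminus D\subseteq Z_s\cup(N_s\setminus W(s,D))$. Since $D$ is a junction, $s$ is not enclosed, and Lemma~\ref{Local} shows that $N(v)\setminus D$ is a clique. For the other sides we use the following claim.

\claim{i}{Let $Q$ be any side at $s\in S$ and let $v\in Q$ have label $\{s,h\}$. Let $c\notin N[s]$ and $c'\in\bar Q\setminus Q$ be non-adjacent neighbors of $v$. If $e\in Q$ has label $\{s,r\}$ with $r\ne h$, then $c$ has label $\{h,r\}$ and $c,v\in N_h$.}
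By Lemma~\ref{Split}(ii), $c'$ has the label of $v$ and is not adjacent to $e$. So $ec\in E$, by claw-freeness at $v$. If $c$ were in some $Z_t$, then $v$ and $e$ would both have label $\{s,t\}$. So $c$ has a label. As $c\notin N_s$, Lemma~\ref{Adjacent} shows that either $c$ has the label of $v$ or $c,v\in N_h$. In both cases the label of $c$ contains $h$. For the same reason it contains $r$. So it is $\{h,r\}$, which is not the label of $v$, and therefore $c,v\in N_h$.
\eoc{i}

Now let $Q$ be a hub at $s\in S$, let $v\in Q$ have label $\{s,h\}$, and suppose that $c,c'\in N(v)\setminus Q$ are non-adjacent. They are not both outside $N[s]$, by claw-freeness, and they are not both in the clique $\bar Q$. So we may assume $c\notin N[s]$ and $c'\in\bar Q\setminus Q$. Then $c'$ has the label of $v$, so the bundle of $v$ meets $\bar Q$. As $Q$ is not inner, it contains a node $e$ of another bundle. Let $\{s,r\}$ be the label of $e$.

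By Claim (i), $c$ has label $\{h,r\}$, we have $c,v\in N_h$, and every labelled node of $Q$ has label $\{s,h\}$ or $\{s,r\}$. If $h$ were in $\cD$, the clique $h$ would contain both $c$ and $c'$. So $h=t\in S$. Moreover $c't\in E$, as otherwise $(v:c',e,t)$ is a claw.

The vertices $s,t,r$ form a triangle of $H$. If neither $t$ nor $r$ were a junction, $v$ and $e$ would be in the same block. If exactly one were, their blocks would have the same two ends. Since $v$ and $e$ are in different bundles, both $t$ and $r$ are junctions, and $\beta(Q)=\{[s,t],[s,r]\}$.

Let $Q_t$ be the side at $t$ containing $v$. By Lemma~\ref{Split}(ii), $c\in Q_t$ and $c'\in\bar Q_t\setminus Q_t$. Apply Claim (i) to $Q_t$, to $v$, and to its non-adjacent neighbors $e\notin N[t]$ and $c'$. It shows that every labelled node of $Q_t$ has label $\{s,t\}$ or $\{t,r\}$. So $\beta(Q_t)=\{[s,t],[t,r]\}$, and $c'\in[s,t]$ lies in both $\bar Q$ and $\bar Q_t$. Thus $\{s,t,r\}$ is special and $Q$ is inner, a contradiction.

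To prove (ii), observe that $Q$ and $Q'$ are at the two vertices of the label of $v$, so $Q\cap Q'$ lies in the wing of $v$. We may assume that $Q$ is at $s\in S$. Suppose that $c\in N(v)\setminus(Q\cup Q')$. By (i) applied to $Q'$, the node $c$ is adjacent to every node of $Q\setminus Q'$, and in particular to $s$. So $c\in\bar Q\setminus Q$, and $c$ has the label of $v$. As before, $Q$ then contains a node $e$ of another bundle. We have $e\in Q\setminus Q'$, so $ce\in E$, contradicting Lemma~\ref{Split}(ii).
\done

\begin{Theorem}\label{Four}
Every piece meets at most eight sides and at most four hubs.
\end{Theorem}

\pf A piece that is a single star meets two sides. In any other piece, each star $Z_s$ comes with a bundle having end $s$. So all the sides met by such a piece are at ends of its bundles. This settles the pieces with one bundle.

An inner side $Q$ always has a bundle in common with $\bar Q$. Hence two bundles united through a star are also united without it. It follows that a piece with several bundles consists of stars and of the bundles of a family of special triangles, connected under the relation of sharing two junctions.

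\claim{i}{If bases of distinct special triangles $\Delta,\Delta'$ intersect, then the bases are equal. Moreover, at each vertex $s$ of this base both sides are inner, and every bundle with end $s$ belongs to $\Delta$ or $\Delta'$.}
Let $s$ be in both bases. There are inner sides $Q,Q'$ at $s$ such that $\beta(Q)$ is the pair of bundles of $\Delta$ at $s$, and $\beta(Q')$ is the corresponding pair for $\Delta'$. These pairs differ, so $Q'=\bar Q$, and at most one bundle meets both sides. But the bundle of each base meets both sides. So the bases coincide, and the other assertions follow.
\eoc{i}

Let $\Delta=\{s,t,r\}$ have base $\{s,t\}$. Let $\Delta'$ be another special triangle sharing two junctions with $\Delta$, and let $q$ be its vertex outside $\Delta$. By Claim (i), a base of $\Delta'$ is either $\{s,t\}$ (\emph{first type}) or is disjoint from it, and hence is $\{r,q\}$ (\emph{second type}).

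We show that $q$ is determined by $\Delta$. Suppose first that some $\Delta'$ is of the first type. Then, by Claim (i), its vertex $q$ is the only junction outside $\Delta$ joined by a bundle to $s$ or $t$. Any special triangle sharing two junctions with $\Delta$ contains $s$ or $t$, so its vertex outside $\Delta$ is this $q$. If instead all such triangles are of the second type, their bases all contain $r$, so they coincide by Claim (i).

Thus the four-element set $\Delta\cup\Delta'$ is determined by $\Delta$, and symmetrically by $\Delta'$. By connectivity, the whole family lies within at most four junctions, which carry at most eight sides. If the family is a single triangle, it has at most six sides, of which at least two are inner. Otherwise take $\Delta,\Delta'$ as above. For the first type, the four sides at $s$ and $t$ are inner. For the second, each of $s,t,r,q$ has an inner side. In all cases at most four hubs remain.
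\done

For a piece $C$ and a set $P$ of hubs, let $g_C(P)$ be the largest weight of a stable subset of $C$ that meets no hub outside $P$. Only the hubs meeting $C$ matter, so $g_C$ is a table with at most $16$ entries. Hubs are cliques and contain all edges between pieces. Therefore
\begin{equation}\label{Compose}
\alpha_w(V)=\max\Big\{\sum_C g_C(P_C):\ \text{the sets $P_C$ are pairwise disjoint}\Big\}.
\end{equation}

\begin{Lemma}\label{Tables}
The pieces, the hubs and all the tables $g_C$ can be computed in time $\cO(n+m)$. Within the same bound we can recover stable sets attaining one prescribed entry of each table.
\end{Lemma}

\pf Group the blocks into bundles by radix sort, and compute the sets $\beta(Q)$ by scanning the sides. Record with each bundle the at most four sides it meets. Whether a side is inner can then be tested in constant time, and a graph search gives the pieces.

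Fix a piece $C$, and let $P$ range over the sets of sides meeting $C$. For a union $X$ of blocks and stars of $C$, let $\hat g_X(P)$ be the largest weight of a stable subset of $X$ meeting no side outside $P$. For a star this is trivial to compute. For a block, give weight $-1$ to the excluded nodes and use Theorem~\ref{BlockAlg}. For disjoint $X,X'$, Theorem~\ref{Blocks}(i) gives
\[
\hat g_{X\cup X'}(P)=\max_{P'\subseteq P}\big(\hat g_X(P')+\hat g_{X'}(P\setminus P')\big).
\]
By Theorem~\ref{Four}, adding one block or star in this way takes constant time. We read $g_C$ from $\hat g_C$ by allowing all inner sides, and recover stable sets by tracing back the maxima.
\done

\section{Matching gadgets with five terminals}

Let ${\cal E}$ be the family of the $16$ even subsets of $\{1,\dots,5\}$, and write $+$ for symmetric difference. Put $u_i=\{1,\dots,5\}\setminus\{i\}$. Then $u_i+u_j=\{i,j\}$ for $i\ne j$, and $u_1+\dots+u_5=\emptyset$. An index $i$ divides ${\cal E}$ into two \emph{$i$-halves}: the sets that contain $i$ and those that do not. Each half consists of four \emph{$i$-pairs} $\{x,x+u_i\}$. For $f:{\cal E}\to\mathbb R$ put $\sigma_i(x)=f(x)+f(x+u_i)$.

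\begin{Definition}
The function $f$ has the \emph{exchange property} if, for every $i$ and each $i$-half, the maximum of $\sigma_i$ on that half is attained by at least two $i$-pairs.
\end{Definition}

These are the tropical Wick relations, which describe valuated even delta-matroids; see \cite{Rincon}. For a piece $C$, number its hubs $Q_1,\dots,Q_4$, adding empty dummy hubs if there are fewer than four. Define $f_C(x)=g_C(\{Q_j:j\in x,\ j\le4\})$. The fifth index only records parity.

\begin{Lemma}\label{Exchange}
For every piece $C$, the function $f_C$ has the exchange property.
\end{Lemma}

\pf Add to $G[C]$ four nodes $z_1,\dots,z_4$ of weight $0$, where the neighborhood of $z_j$ is the clique $Q_j\cap C$. The new graph is claw-free. Indeed, no $z_j$ is the center of a claw. Claws with one or two new leaves are excluded by parts (i) and (ii) of Lemma~\ref{Normal}, and no node is in three hubs. The value $f_C(x)$ is the largest weight of a stable set of this graph whose new nodes are exactly the $z_j$ with $j\notin x$.

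Let $T,T'$ attain $f_C(x)$ and $f_C(x+u_i)$. Their symmetric difference induces disjoint paths and cycles. The new nodes it contains are the $z_j$ with $j\ne i$. There are at least three of these, and each has degree at most one in the symmetric difference. So some union of one or two components contains exactly two of them, say $z_j$ and $z_k$. Exchanging $T$ and $T'$ on this union gives two stable sets of the same total weight, and shows that $\sigma_i(x)\le\sigma_i(x+\{j,k\})$. The set $x+\{j,k\}$ lies in another $i$-pair of the same half.
\done

A \emph{gadget} is an edge-weighted graph with five \emph{terminals} $1,\dots,5$. Its other vertices are \emph{internal}. It \emph{realizes} $f$ if there is a constant $\kappa$ with the following property: for every $x\in{\cal E}$, some matching covers exactly the internal vertices and the terminals in $x$, and the largest weight of such a matching is $f(x)+\kappa$.

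The next theorem is a weighted counterpart of the computer-aided result of Dvo\v r\'ak and Kupec \cite{DK} that even delta-matroids on at most five elements are realizable by matchings. The latter statement fails for six elements \cite{KKR}.

\begin{Theorem}\label{Gadget}
Every $f$ with the exchange property is realized by a gadget with at most $16$ vertices, which can be constructed in constant time. If $f$ is integral, the edge weights are multiples of $1/2$ of absolute value $\cO(\max f-\min f)$.
\end{Theorem}

\pf We use two normalizations. The first is a \emph{translation}, which replaces $f(x)$ by $f(x+y)$ for a fixed $y\in{\cal E}$. In a gadget, it is achieved by attaching a new vertex to each terminal in $y$ by an edge of weight $0$, and making the new vertex the terminal instead. The second adds to $f(x)$ a constant and a sum $\sum_{a\in x}\lambda_a$. In a gadget, it is achieved by adding $\lambda_a$ to the edges at terminal $a$.

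Call $x$ \emph{$i$-tight} if it maximizes $\sigma_i$ on its $i$-half. A translation permutes the halves and the pairs, and the second normalization changes $\sigma_i$ by a constant on each half. So both respect tightness and the exchange property.

Let $\mu_i$ be the sum of the maxima of $\sigma_i$ on the two $i$-halves. Call $i$ \emph{top} if $\mu_i=\max_j\mu_j$. We have the following two facts.
\begin{description}
\item[(T1)] If $i$ is top, $j\ne i$, and $x,x+u_j$ are $i$-tight, then $j$ is top and $x,x+u_i$ are $j$-tight.
\item[(T2)] For all $x$ and $i$, there are at least two indices $j\ne i$ such that $x+u_j$ is $i$-tight.
\end{description}
For (T1), observe that
$\mu_i=\sigma_i(x)+\sigma_i(x+u_j)=\sigma_j(x)+\sigma_j(x+u_i)\le\mu_j\le\mu_i$.
For (T2), observe that the sets $x+u_j$, $j\ne i$, represent the four $i$-pairs of the half not containing $x$.

\case{a}{For some top $i$, some $x$ and distinct $j,k\ne i$, the sets $x$, $x+u_j$, $x+u_k$ and $x+u_j+u_k$ are all $i$-tight.}
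Translate and renumber so that $x=\emptyset$ and $(i,j,k)=(1,2,3)$. The eight sums of subsets of $\{u_1,u_2,u_3\}$ are $1$-tight, and by (T1) they are also $2$-tight and $3$-tight. They are the sets $P$ and $P\cup\{4,5\}$ with $P\subseteq\{1,2,3\}$ even. By the second normalization we may assume that $f(P)=0$ for these four sets $P$. Put $\gamma=f(\{4,5\})$.

Let $\{a,b,c\}=\{1,2,3\}$. Tightness gives $\sigma_a(\emptyset)=\sigma_a(\{b,c\})$, that is, $f(\{b,c,4,5\})=\gamma$. So $f(P\cup\{4,5\})=\gamma$ for all even $P$, and the maximum of $\sigma_a$ is $\gamma$ on both $a$-halves.

For $h\in\{4,5\}$ and odd $P\subseteq\{1,2,3\}$, put $p_h(P)=f(P\cup\{h\})$, and let $p_h^*$ be the maximum of $p_h$. We have $\sigma_h(P\cup\{h\})=p_h(P)+\gamma$, so $p_h^*$ is attained at least twice. Two distinct odd sets $P,P'$ agree on exactly one element $a\in\{1,2,3\}$, and then $p_4(P)+p_5(P')=\sigma_a(P\cup\{4\})\le\gamma$. Choosing distinct maximizers, we get
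\begin{equation}\label{Both}
p_4^*+p_5^*\le\gamma .
\end{equation}

The gadget has a path $a,a',a''$ for each terminal $a\in\{1,2,3\}$ and the triangle $1''2''3''$, all with edges of weight $0$. It has the edge $45$ of weight $\gamma$. Finally, for $h\in\{4,5\}$ and $a\in\{1,2,3\}$, it has an edge $ha$ of weight $\min\{p_h(P):a\in P\}$ and an edge $ha'$ of weight $\min\{p_h(P):a\notin P\}$.

For even $P$, the paths and the triangle contain a matching $M_P$ covering exactly the internal vertices and $P$. It contains $aa'$ for each $a\in P$. So the value of the gadget at $P$ is $0$. Its value at $P\cup\{4,5\}$ is $\gamma$: the matching $M_P\cup\{45\}$ has this weight, and by \eqref{Both} no matching is heavier.

Now let $P$ be odd, and consider the matchings for $P\cup\{h\}$. The weight of such a matching is that of its edge at $h$. The edge $ha$ can occur only if $a\in P$, and then it does occur, together with $M_{P\setminus\{a\}}$. The edge $ha'$ can occur only if $a\notin P$, since it leaves no partner for $a$. It then does occur, in place of $aa'$ in $M_{P\cup\{a\}}$. Either way, the edge available for $a$ has weight $\min\{p_h(P),p_h(P')\}$, where $P'$ is the other odd set agreeing with $P$ on $a$. As $a$ varies, $P'$ runs through all three other odd sets, and one of them attains $p_h^*$. So the value of the gadget is $p_h(P)$, as required.

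\case{b}{Case (a) does not apply.}
\claim{i}{Let $i$ be top, and let $x,x+u_j,x+u_k$ be $i$-tight, with $i,j,k$ distinct. Then the other two indices can be named $l,l'$ so that $x+u_j+u_l$ and $x+u_k+u_{l'}$ are $i$-tight.}
By (T2) there is $l\notin\{i,j\}$ such that $x+u_j+u_l$ is $i$-tight. We have $l\ne k$, since Case (a) does not apply. The set $x+u_k+u_{l'}$ equals $x+u_j+u_l+u_i$, so it is in the same $i$-pair.
\eoc{i}

By (T2), the hypothesis of Claim (i) can be met for any top $i$. Then (T1) shows that $j,k,l,l'$ are top as well. So all indices are top.

For $x\in{\cal E}$ define a graph $\Gamma(x)$ on $\{1,\dots,5\}$, in which $ij$ is an edge if $x$ and $x+u_j$ are $i$-tight. This condition is symmetric in $i$ and $j$ by (T1). The edges of $\Gamma(x)$ at $j$ are also edges of $\Gamma(x+u_j)$. By (T2), the vertex $i$ has degree at least two if $x$ is $i$-tight, and it is isolated otherwise. Claim (i) says that if $ij,ik\in\Gamma(x)$, then $il\in\Gamma(x+u_j)$ and $il'\in\Gamma(x+u_k)$ for a suitable naming of the other two indices.

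\claim{ii}{Some $x$ is $i$-tight for all five indices $i$.}
Suppose instead that every $\Gamma(x)$ has an isolated vertex. Some $\Gamma(x)$ has an edge, and hence a cycle of length three or four. If it has a cycle $1,2,3,4$, then Claim (i) with $i=1$ puts the edge $13$ in $\Gamma(x+u_2)$ or in $\Gamma(x+u_4)$. There it forms a triangle with the vertex $2$ or $4$, respectively. So we may assume that $\Gamma(x)$ contains the triangle $1,2,3$.

In each of the three graphs $\Gamma(x+u_j)$, $j\in\{1,2,3\}$, the vertices $1,2,3$ are non-isolated, so at most one of $4,5$ is non-isolated. By Claim (i), for any two of these graphs, $4$ is non-isolated in one and $5$ in the other. This is impossible for three graphs.
\eoc{ii}

Normalize so that the set of Claim (ii) is $\emptyset$ and $f(\emptyset)=0$. Take the complete graph on the terminals, with weight $f(\{j,k\})$ on the edge $jk$. It has the correct values on the sets of size $0$ and $2$. Its value at $u_i$ is the maximum of $\sigma_i$ over the three $i$-pairs other than $\{\emptyset,u_i\}$ in the half containing $\emptyset$. By tightness and the exchange property, this maximum is $\sigma_i(\emptyset)=f(u_i)$.

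\medskip
In both cases, undoing the translation adds at most five vertices. The coefficients $\lambda_a$ of Case (a) solve three equations that prescribe each $\lambda_a+\lambda_b$ as a difference of two values of $f$. This gives the assertion on the weights.
\done

\section{The MWSSP on claw-free graphs}\label{Final}

A \emph{model} of a piece $C$ is an edge-weighted multigraph $M_C$ that has the hubs meeting $C$ among its vertices and satisfies the following condition. For some constant $\kappa_C$ and every set $P$ of these hubs, the largest weight of a matching of $M_C$ covering no hub outside $P$ is $g_C(P)+\kappa_C$.

\begin{Lemma}\label{Model}
Given $g_C$, a model of $C$ of constant size can be built in constant time. If the node weights are integers in $[1,w_{\max}]$, its edge weights are multiples of $1/2$ of absolute value $\cO(w_{\max})$.
\end{Lemma}

\pf Take a gadget realizing $f_C$, by Lemma~\ref{Exchange} and Theorem~\ref{Gadget}, and identify terminal $j$ with $Q_j$ for each non-dummy hub. Let $\Lambda$ be one plus twice the sum of the absolute values of the edge weights. Add $\Lambda$ to each edge once for each of its internal end-vertices.

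Among the matchings covering no hub outside $P$, there is one covering all internal vertices. By the choice of $\Lambda$, every optimal one does so. Up to a constant, the optimum is therefore $\max_{P'\subseteq P}g_C(P')=g_C(P)$. Finally, a stable subset of $C$ has at most four nodes in hubs, so $\max f_C-\min f_C\le4w_{\max}$.
\done

This already gives a matching instance of size $\cO(n)$. To bound its matching number we treat the simplest pieces separately. Call a piece \emph{plain} if it is a single wing $W=W(h,h')$ between two junctions, and each of the cliques $L=W\setminus N_{h'}$ and $R=W\setminus N_h$ is contained in one side.

\begin{Lemma}\label{Plain}
At most $2|S|$ pieces are not plain. A plain piece $W$ has a model with $\cO(|W|)$ edges, each incident with a hub at a junction in $S$. These models can be built in total time $\cO(n+m)$.
\end{Lemma}

\pf At most $|S|$ pieces contain a node of $S$. Any other piece contains no star, so it is a single bundle and all the sides meeting it are hubs. By Theorem~\ref{Blocks}(ii) its blocks have no non-junction vertex, so it is a single wing between two junctions. If it is not plain, then for some $s$ it has nodes of the clique $F(s)$ in both $A_s$ and $\bar A_s$. By Lemma~\ref{Split}(ii), it then contains all the labelled nodes of $F(s)$. This happens for at most one wing for each $s$.

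Let $W$ be plain. Each node $v\in W\setminus(L\cup R)$ lies in two hubs, and we represent it by an edge of weight $w(v)$ between them. By Lemma~\ref{Normal}(ii), $v$ is adjacent precisely to the other nodes that share a hub with it. The sets $L,R$ are both empty or both non-empty. In the latter case $h,h'\in S$; let $Q\supseteq L$ and $Q'\supseteq R$ be their hubs. Add a new vertex $p$ and edges $pQ$, $pQ'$, $QQ'$ of weights $\alpha_w(L)$, $\alpha_w(R)$, $\alpha_w(L\cup R)$, respectively.

A stable subset of $W$ gives a matching of at least the same weight that covers the same hubs: its part in $L\cup R$, if any, is represented by one of the three last edges. Conversely, a matching uses at most one of those three edges, and gives a stable set of equal weight meeting only covered hubs. So we have a model. It is built in time $\cO(c(W))$.
\done

\begin{Theorem}\label{Reduction}
Given a node-weighted claw-free graph $G$, we can construct in time $\cO(n+m)$ an edge-weighted graph $M$ with the following properties.
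\begin{description}
\item[\emph{(i)}] $M$ has $\cO(\min\{n,\alpha^2\})$ vertices and edges, and matching number $\cO(\alpha)$.
\item[\emph{(ii)}] Any maximum weight matching of $M$ yields a maximum weight stable set of $G$ in time $\cO(n+m)$.
\item[\emph{(iii)}] If the node weights are integers not exceeding $w_{\max}$, then the edge weights are positive integers of size $\cO(w_{\max})$.
\end{description}
\end{Theorem}

\pf Delete the nodes of non-positive weight and solve complete components directly. It suffices to treat each remaining component and take the disjoint union of the results.

Compute a light stable set, the pieces and their tables (Theorems~\ref{Light} and~\ref{Blocks}, Lemma~\ref{Tables}). Use the models of Lemma~\ref{Plain} for the plain pieces and those of Lemma~\ref{Model} for the others. Let $M$ be the union of the models, which share only hubs.

A matching of $M$ is a choice of one matching in each model, such that the sets $P_C$ of hubs they cover are pairwise disjoint. By \eqref{Compose}, the maximum weight of a matching is $\alpha_w(V)+\sum_C\kappa_C$, and the sets $P_C$ of an optimal matching attain the maximum in \eqref{Compose}. Lemma~\ref{Tables} then gives (ii).

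So far $M$ has $\cO(n)$ edges. Let $Y$ consist of the hubs at junctions in $S$ and of all vertices of the models of non-plain pieces. By Lemma~\ref{Plain}, $Y$ meets every edge, and $k=|Y|=\cO(|S|)=\cO(\alpha)$. So a matching has at most $k$ edges.

Delete the edges of non-positive weight, and keep only a heaviest edge from each parallel class. For each $y\in Y$, keep only the $k$ heaviest edges from $y$ to vertices outside $Y$. This does not change the optimum. Indeed, if a matching uses an edge discarded at $y$, then its other edges cover at most $k-1$ vertices outside $Y$, so one of the $k$ edges kept at $y$ can replace it. With radix sort and linear-time selection these steps take time $\cO(n)$. At most $\cO(k^2)$ edges remain, and removing isolated vertices gives (i). Doubling the weights gives (iii).
\done

It remains to solve the matching problem. For a graph with $n'$ vertices, $m'$ edges and matching number $\nu$ we use the following results.
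\begin{itemize}
\item Gabow \cite{Gabow} implements one search of Edmonds' weighted algorithm in time $\cO(m'+n'\log n')$. Every search but the last enlarges the matching, so $\nu+1$ searches suffice.
\item For integer weights at most $w'$, the algorithm of Duan, Pettie and Su \cite{DPS} takes time $\cO(m'\sqrt{n'}\log(n'w'))$.
\item For integer weights at most $w'$, the problem can also be solved within $\cO(w')$ times the time for maximum cardinality matching \cite{HK,Pettie}. The latter is $\cO(m'\sqrt{n'})$ \cite{MV}.
\end{itemize}
Applying them to the graph of Theorem~\ref{Reduction} gives our final bounds.

\begin{Corollary}\label{Bounds}
The MWSSP in a claw-free graph can be solved deterministically in time
\begin{description}
\item[\emph{(i)}] $\cO(n+m+\min\{\alpha n,\alpha^3\}\log\alpha)$ for real weights;
\item[\emph{(ii)}] $\cO(m+n^{3/2}\log(nw_{\max}))$ for integer weights not exceeding $w_{\max}$;
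\item[\emph{(iii)}] $\cO(m+n^{3/2})$ for unit weights. \hfill$\Box$
\end{description}
\end{Corollary}

Any faster algorithm for matching in sparse graphs now carries over to claw-free graphs. For instance, a recent preprint \cite{OAI} announces a randomized $(n'+m')^{1+o(1)}$ algorithm for maximum cardinality matching. Granting that result, on which nothing above depends, a maximum cardinality stable set of a claw-free graph can be found in randomized time $\cO(m)+n^{1+o(1)}$.

\end{document}
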